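\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\H{\mathcal{H}}
\def\eps{\varepsilon}
\def\dx{\,\mathrm{d}x}
\def\dmu{\,\mathrm{d}\mu}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Aharonov--Bohm eigenvalues near the boundary]{On Aharonov--Bohm eigenvalues with a pole near the boundary: a short proof of the Noris--Nys--Terracini estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let the pole of an Aharonov--Bohm operator with half-integer circulation tend to the boundary of a planar domain. Noris, Nys and Terracini showed that the nodal lines of the $k$-th Dirichlet eigenfunction govern the rate at which the $k$-th magnetic eigenvalue reaches its limit, and the side from which it does so. We give a short, self-contained proof of their estimates. The magnetic and the non-magnetic problem are lifted to the odd and the even part of one equation on a strip. There, each estimate follows by multiplying the non-magnetic eigenfunction by an odd function: a sign in one case, a hyperbolic tangent in the other. No monotonicity formula and no local analysis of magnetic eigenfunctions is needed.
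\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the results of Noris, Nys and Terracini \cite{NNT} on the Aharonov--Bohm operator
\[
(i\nabla+A_a)^2,\qquad A_a(x)=\frac{1}{2}\,\frac{(-(x_2-a_2),\,x_1-a_1)}{|x-a|^2},
\]
when the pole $a\in\Omega$ tends to a point $b\in\partial\Omega$. Throughout, $\Omega\subset\R^2$ is a bounded, simply connected domain of class $C^\infty$, and $p\in C^\infty(\overline\Omega)$ is a weight which is positive in $\Omega$. We compare the two Dirichlet problems
\[
(i\nabla+A_a)^2\varphi_k^a=\lambda_k^a\,p\,\varphi_k^a
\qquad\text{and}\qquad
-\Delta\varphi_k=\lambda_k\,p\,\varphi_k\qquad\text{in }\Omega .
\]
Eigenvalues are listed in increasing order and repeated according to multiplicity. Eigenfunctions have norm one in $L^2(\Omega,p\dx)$, and those of the Laplacian are taken real.

The dependence of $\lambda_k^a$ on the pole has been studied because of its connection with spectral minimal partitions, see \cite{BNNT,HHT,NT}. At the boundary, the first fact to be established was the following. We reprove it in a few lines in Section \ref{sec:strip}.

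\begin{theorem}[\cite{BNNT,Lena}]\label{thm:continuity}
For every $j\geq1$ and $b\in\partial\Omega$, we have $\lambda_j^a\to\lambda_j$ as $a\to b$.
\end{theorem}

How the limit is reached depends on the vanishing of the eigenfunction at $b$.

\begin{definition}
A function in $C^\infty(\overline\Omega)$ has a \emph{zero of order $m$} at $b$ if its first nonzero Taylor term at $b$ has degree $m$.
\end{definition}

An eigenfunction $\varphi_k$ with a zero of order $m$ at $b\in\partial\Omega$ has $m-1$ nodal arcs ending there. The two main results of \cite{NNT} say that $\lambda_k^a$ lies below $\lambda_k$ when the pole follows one of these arcs, and above $\lambda_k$ when there is none. Our purpose is to give a simple proof of both.

\begin{theorem}[{\cite[Theorem 1.5]{NNT}}]\label{thm:nodal}
Assume that $\lambda_{k-1}<\lambda_k$ and that some eigenfunction $\varphi_k$ of $\lambda_k$ has a zero of order $m\geq2$ at $b\in\partial\Omega$. Let $\Gamma$ be a nodal arc of $\varphi_k$ ending at $b$. Then there is $C>0$ such that
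\[
\lambda_k^a\leq\lambda_k-C|a-b|^{2m}\qquad\text{for all $a\in\Gamma$ close enough to $b$.}
\]
\end{theorem}

The second result comes out of our proof in sharp form. The approach to $b$ is unrestricted, and may be tangential.

\begin{theorem}\label{thm:nonodal}
Assume that $\lambda_k$ is simple and let $b\in\partial\Omega$. Then
\begin{equation}\label{eq:sharp}
\lim_{a\to b}\frac{\lambda_k^a-\lambda_k}{\dist(a,\partial\Omega)^2}=\frac{\pi}{2}\,|\nabla\varphi_k(b)|^2 .
\end{equation}
In particular \textup{(\cite[Theorem 1.8]{NNT})}, if $\varphi_k$ has a zero of order $1$ at $b$, there is $C>0$ such that
\[
\lambda_k^a\geq\lambda_k+C\dist(a,\partial\Omega)^2\qquad\text{for all $a\in\Omega$ close enough to $b$.}
\]
\end{theorem}

In \cite{NNT} the last inequality is deduced from a blow-up theorem for $\varphi_k^a$. We do not need that theorem, but we recover it as a by-product, with the limit profile in closed form. Let $\Phi$ be a conformal map of $\R^2_+=\{z\in\C:\re z>0\}$ onto $\Omega$ with $\Phi(0)=b$ and $|\Phi'(0)|=1$, and write
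\begin{equation}\label{eq:ts}
a=\Phi(t+is),\qquad t>0,\ s\in\R .
\end{equation}
Let $e=(1,0)$ and $D_R^+=\{y\in\R^2_+:|y|<R\}$. On $\R^2_+\setminus(0,1]$ we define
\[
\psi(y)=e^{\frac i2\arg(y-1)}\,\re\sqrt{y^2-1},
\]
where $|\arg(y-1)|<\pi$ and the root has positive real part.

\begin{theorem}[{cf.\ \cite[Proposition 1.6 and Theorem 1.7]{NNT}}]\label{thm:blowup}
Let $\varphi_k$ have a zero of order $1$ at $b$. Assume that $\lambda_k$ is simple or, more generally, that $|\varphi_k^a|\to|\varphi_k|$ in $L^2(\Omega,p\dx)$ as $a\to b$. Then there are constants $\omega_a$ of modulus one such that, for every $R>1$,
\[
\frac{\omega_a}{t}\,\varphi_k^a(\Phi(ty+is))\to|\nabla\varphi_k(b)|\,\psi(y)\quad\text{in }H^1_{A_e}(D_R^+)\text{ as }a\to b.
\]
Up to a constant factor, $\psi$ is the only solution of $(i\nabla+A_e)^2u=0$ in $\R^2_+$ which has locally finite energy, vanishes on $\partial\R^2_+$ and satisfies
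\begin{equation}\label{eq:growth}
\lim_{R\to\infty}\frac{R\,\|(i\nabla+A_e)u\|^2_{L^2(D_R^+)}}{\|u\|^2_{L^2(\partial D_R^+)}}=1.
\end{equation}
\end{theorem}

The argument of \cite{NNT} for the lower bound combines an Almgren frequency formula, a Pohozaev identity, Green function estimates, a blow-up and a blow-down. The limit in \eqref{eq:sharp} was then shown to be a positive multiple of $|\nabla\varphi_k(b)|^2$ by Nys \cite[Theorem 2.1.15]{Nys}, as reported in \cite{AFNN}. Abatangelo, Felli, Noris and Nys \cite{AFNN} obtained the asymptotics of simple eigenvalues along all straight lines, for every $m$, again by a frequency formula and blow-up. A later method passes to a cracked domain and expands the eigenvalue in terms of an auxiliary minimization problem. It is applied in \cite{FNOS} to poles colliding in the interior, and in \cite{FRS} to a pole approaching a Neumann boundary.

Our proof lifts both eigenvalue problems to the fixed strip $\{\xi+i\vartheta:|\vartheta|<\pi/2\}$. Ordinary functions become even, magnetic functions become odd, and the singularity disappears. It remains to turn the even function $\varphi_k$ into an odd one. If $a$ is on a nodal arc, we change the sign of $\varphi_k$ across the lifted arc. This costs no energy and leaves a corner, and rounding the corner gains energy of order $|a-b|^{2m}$. For Theorem \ref{thm:nonodal} we take $\varphi_k\tanh\xi$. This solves the equation up to a negligible error, and its excess energy is the integral of $\varphi_k^2\cosh^{-4}\xi$.

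\begin{remark}
Several ingredients are borrowed. The double covering is due to Helffer, M.~and T.~Hoffmann-Ostenhof and Owen \cite{HHOO}. Conformal flattening and the placement of the gauge cut on the nodal arc appear in \cite{NNT}. Elliptic coordinates are used in \cite{AFHL,FNOS,FRS} to compute capacities and related energies. Rounding a corner is the idea behind Courant's nodal domain theorem. Identity \eqref{eq:jacobi} is the classical ground state substitution, and the passage from an approximate eigenfunction to the eigenvalue is in the spirit of \cite{Kato,CdV}. What we add is the treatment of the whole eigenvalue problem on the strip, the multiplier $\tanh\xi$, and a choice of test functions for Theorem \ref{thm:nodal} in which the cross terms vanish exactly.
\end{remark}

Section \ref{sec:prelim} collects classical facts, and Section \ref{sec:strip} sets up the problem on the strip. Theorems \ref{thm:nodal} and \ref{thm:nonodal} are proved in Sections \ref{sec:nodal} and \ref{sec:nonodal}, which are independent of each other. Section \ref{sec:blowup} deduces Theorem \ref{thm:blowup} and is not used elsewhere.

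\section{Preliminaries}\label{sec:prelim}

We identify $\R^2$ with $\C$, and $C$ denotes positive constants independent of $a$. The magnetic problem is posed in $\mathcal D^{1,2}_{A_a}(\Omega)$, the completion of $C_c^\infty(\Omega\setminus\{a\},\C)$ for the norm $\|(i\nabla+A_a)u\|_{L^2}$. The squared norm of $H^1_{A_a}$ is $\|(i\nabla+A_a)u\|_{L^2}^2+\|u\|_{L^2}^2$. If $\theta_a$ is a local branch of $\arg(x-a)$, then $A_a=\frac12\nabla\theta_a$, so that
\begin{equation}\label{eq:gauge}
|(i\nabla+A_a)u|=|\nabla(e^{-i\theta_a/2}u)| .
\end{equation}

By the Kellogg--Warschawski theorem \cite[Theorems 3.5 and 3.6]{Pom}, a conformal map of the unit disk onto $\Omega$ extends to a $C^\infty$ diffeomorphism of the closures. The map $\Phi$ is the composition of such a map with a M\"obius transformation. Hence it is smooth up to $\partial\R^2_+$, and
\begin{equation}\label{eq:Phi}
|\Phi'(z)|+|\Phi''(z)|\leq C(1+|z|)^{-2}.
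\end{equation}
Since $|\Phi'(0)|=1$, in the notation \eqref{eq:ts} we have
\begin{equation}\label{eq:dist}
\frac{|a-b|}{|t+is|}\to1\quad\text{and}\quad\frac{\dist(a,\partial\Omega)}{t}\to1\qquad\text{as }a\to b.
\end{equation}

Eigenfunctions of the Laplacian belong to $C^\infty(\overline\Omega)$ by elliptic regularity. We need two consequences of this; the second is classical \cite{HW,HHT}.

\begin{lemma}\label{lem:taylor}
Let $\varphi$ be an eigenfunction of the Laplacian with weight $p$.
\begin{itemize}
\item[(i)] We have $\varphi(\Phi(z))=g(z)\re z$, where $g$ and $\nabla g$ are bounded on $\R^2_+$ and $|g(0)|=|\nabla\varphi(b)|$.
\item[(ii)] If $\varphi$ has a zero of order $m$ at $b$, the first Taylor term of $\varphi\circ\Phi$ at $0$ is a harmonic polynomial $P\neq0$ of degree $m$. Near $0$, the zeros of $\varphi\circ\Phi$ in $\R^2_+$ form $m-1$ smooth arcs $r\mapsto re^{i\gamma(r)}$, each with $|\gamma(0)|<\pi/2$.
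\end{itemize}
\end{lemma}

\begin{proof}
(i) Take $g(z_1,z_2)=\int_0^1\partial_1(\varphi\circ\Phi)(\tau z_1,z_2)\,\mathrm d\tau$. The first and second derivatives of $\varphi\circ\Phi$ are bounded by \eqref{eq:Phi}.

(ii) The equation gives $\Delta(\varphi\circ\Phi)=O(|z|^m)$, so $P$ is harmonic. It vanishes on $\partial\R^2_+$, hence $P=c\im(iz)^m$ with $c\ne0$. The function $r^{-m}\varphi(\Phi(re^{i\theta}))$ is smooth up to $r=0$, where it equals $c\sin(m(\theta+\pi/2))$. The zeros of this sine in $[-\pi/2,\pi/2]$ are simple, so the implicit function theorem continues each of them to a single arc. The two extreme arcs are the boundary.
\end{proof}

\section{Equation on a strip}\label{sec:strip}

Let $\Sigma=\{\zeta=\xi+i\vartheta:\xi\in\R,\ |\vartheta|<\pi/2\}$. For $a$ as in \eqref{eq:ts}, with $t+|s|\leq1$, we set
\[
z_a(\zeta)=is+t\cosh\zeta,\qquad T_a=\Phi\circ z_a,\qquad W_a=|T_a'|^2\,(p\circ T_a).
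\]
The function $\cosh$ maps $\Sigma$ properly onto $\R^2_+$ and identifies exactly the points $\zeta$ and $-\zeta$. Thus $T_a:\Sigma\to\Omega$ is a double covering, branched only at $0$, and $T_a(0)=a$. As $a\to b$, we have $T_a\to b$ locally uniformly.

From $|\sinh\zeta|\leq\cosh\xi\leq1+|\cosh\zeta|$ we get $|z_a'|\leq t\cosh\xi\leq1+|z_a|$. Together with \eqref{eq:Phi}, this gives
\begin{equation}\label{eq:W}
|T_a'|\leq C,\qquad W_a\leq C\min\{(t\cosh\xi)^2,(t\cosh\xi)^{-2}\}\leq C .
\end{equation}

We use the measure $\mathrm d\mu=\frac12\,\mathrm d\xi\,\mathrm d\vartheta$ and the norms
\[
\|U\|^2=\int_\Sigma|U|^2\dmu,\qquad \|U\|_a^2=\int_\Sigma W_a|U|^2\dmu .
\]
Since $\Sigma$ has width $\pi$, the Poincar\'e inequality reads
\begin{equation}\label{eq:poincare}
\|U\|\leq\|\nabla U\|,\qquad U\in H^1_0(\Sigma).
\end{equation}
Let $\H^+$ and $\H^-$ be the subspaces of $H^1_0(\Sigma)$ formed by the functions which are even, respectively odd, under $\zeta\mapsto-\zeta$.

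The only zero of the even holomorphic function $T_a-a$ is a double zero at the origin. Hence $T_a-a=S_a^2$ with $S_a$ holomorphic in $\Sigma$. The function $S_a$ is even or odd, and it has a simple zero at the origin, so it is odd. We put $\sigma_a=S_a/|S_a|$.

\begin{lemma}\label{lem:lift}
The maps $u\mapsto u\circ T_a$ and $u\mapsto\overline{\sigma_a}\,(u\circ T_a)$ are isometries of $H^1_0(\Omega,\C)$ onto $\H^+$ and of $\mathcal D^{1,2}_{A_a}(\Omega)$ onto $\H^-$, for the energy norms. Both turn $\int_\Omega p|u|^2\dx$ into $\|\cdot\|_a^2$. Consequently, the eigenvalues of
\begin{equation}\label{eq:strip}
-\Delta U=\lambda W_aU\quad\text{in }\Sigma
\end{equation}
are the numbers $\lambda_j$ in $\H^+$, and the numbers $\lambda_j^a$ in $\H^-$.
\end{lemma}

\begin{proof}
The two maps send $C_c^\infty(\Omega\setminus\{a\})$ onto the even, respectively odd, functions in $C_c^\infty(\Sigma\setminus\{0\})$. Locally $\sigma_a=e^{i\theta_a/2}\circ T_a$. The integral identities therefore follow from \eqref{eq:gauge} and the conformal invariance of the Dirichlet integral; the factor $\frac12$ in $\mathrm d\mu$ accounts for the two sheets. Since a point has zero capacity, these smooth functions are dense in the respective spaces.
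\end{proof}

Equation \eqref{eq:strip} has real coefficients, so we use real functions until Section \ref{sec:blowup}. The weight $W_a$ is positive almost everywhere and tends to $0$ as $|\xi|\to\infty$. Hence $\|\cdot\|_a$ is compact with respect to the norm of $H^1_0(\Sigma)$, and the min-max principle and the expansion in eigenfunctions hold in $\H^\pm$. From now on, a function $u\in H_0^1(\Omega)$ and its even lift $u\circ T_a$ are denoted by the same letter. We also write
\[
q_a(U,V)=\int_\Sigma(\nabla U\cdot\nabla V-\lambda_kW_aUV)\dmu,\qquad q_a(U)=q_a(U,U).
\]
If $\varphi$ is an eigenfunction of $\lambda_k$, then $q_a(\varphi,\cdot)=0$.

\begin{proof}[Proof of Theorem \ref{thm:continuity}]
Fix $L>0$ and let $\eta=\max\{-1,\min\{1,\xi/L\}\}$. Multiplication by $\eta$ is injective and maps $\H^\pm$ into $\H^\mp$. By \eqref{eq:W} and \eqref{eq:poincare},
\[
\|\nabla(\eta U)\|\leq(1+L^{-1})\|\nabla U\|,\qquad
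\|\eta U\|_a^2\geq\|U\|_a^2-Ct^2\cosh^2\!L\;\|\nabla U\|^2 .
\]
The reciprocal of the $j$-th eigenvalue is the maximum, over subspaces of dimension $j$, of the minimum of $\|U\|_a^2/\|\nabla U\|^2$. Therefore
\[
\frac{(1+L^{-1})^2}{\lambda_j^a}\geq\frac1{\lambda_j}-Ct^2\cosh^2\!L,
\]
and the same holds with $\lambda_j$ and $\lambda_j^a$ exchanged. Let $a\to b$, and then $L\to\infty$.
\end{proof}

\section{Pole moving along a nodal line of $\varphi_k$}\label{sec:nodal}

\begin{proof}[Proof of Theorem \ref{thm:nodal}]
By Lemma \ref{lem:taylor}(ii), a point $a\in\Gamma$ near $b$ corresponds to $t+is=re^{i\gamma(r)}$, where $\gamma_0=\gamma(0)$ satisfies $\cos\gamma_0>0$. In view of \eqref{eq:dist}, it suffices to show that every sequence of such points tending to $b$ has a subsequence along which $\lambda_k^a\leq\lambda_k-cr^{2m}$, for some $c>0$.

\medskip\noindent\textbf{Step 1.} An odd function with $q_a=0$.
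Let $\Gamma_a$ be the closed subarc of $\Gamma$ between $b$ and $a$. On the simply connected set $\Omega\setminus\Gamma_a$ choose a branch of $\sqrt{x-a}$, and define
\[
\eps_a=S_a\big/\sqrt{T_a-a}\qquad\text{on }\Sigma\setminus T_a^{-1}(\Gamma_a).
\]
This function is odd and locally constant, with values $\pm1$. Since $\varphi_k$ vanishes on $\Gamma_a$, the product $\eps_a\varphi_k$ is locally Lipschitz in $\Sigma$, with gradient $\eps_a\nabla\varphi_k$ almost everywhere. Its modulus is $|\varphi_k|\in H^1_0(\Sigma)$. Hence
\[
\eps_a\varphi_k\in\H^-,\qquad q_a(\eps_a\varphi_k)=q_a(\varphi_k)=0 .
\]

\medskip\noindent\textbf{Step 2.} Rounding the corner.
By Taylor's formula,
\[
r^{-m}\varphi_k\to\Psi(\zeta):=P(i\sin\gamma_0+\cos\gamma_0\cosh\zeta)\qquad\text{in }C^1_{\rm loc}(\Sigma).
\]
The function $\Psi$ is even and harmonic, and $\Psi\not\equiv0$ because $\cos\gamma_0>0$. The functions $V_a=r^{-m}\eps_a\varphi_k$ are locally bounded and locally Lipschitz, uniformly in $a$. Along a subsequence they converge locally uniformly to an odd function $V$ with $V^2=\Psi^2$.

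This $V$ is not harmonic. Otherwise, $(V-\Psi)(V+\Psi)=0$ and analyticity would give $V=\pm\Psi$, which is impossible by parity. By Weyl's lemma there is $\chi\in C_c^\infty(\Sigma)$ with $\int_\Sigma V\Delta\chi\dmu\neq0$. We may take $\chi$ odd, since its even part does not contribute. After multiplying $\chi$ by a small constant of the right sign, we have
\[
-2\int_\Sigma V\Delta\chi\dmu+\|\nabla\chi\|^2=:-2\kappa<0 .
\]
Now $q_a(V_a)=0$, and $W_a\to0$ locally uniformly. Thus
\[
q_a(V_a+\chi)=-2\int_\Sigma V_a(\Delta\chi+\lambda_kW_a\chi)\dmu+q_a(\chi)\to-2\kappa .
\]
For small $r$, the function $v=\eps_a\varphi_k+r^m\chi\in\H^-$ therefore satisfies
\begin{equation}\label{eq:v}
q_a(v)\leq-\kappa r^{2m},\qquad\|v\|_a\leq2 .
\end{equation}

\medskip\noindent\textbf{Step 3.} Estimate of the eigenvalue.
Since $\lambda_{k-1}<\lambda_k$ and $C_c^\infty(\Omega)$ is dense in $H^1_0(\Omega)$, there are $\delta>0$ and a subspace $F\subset C_c^\infty(\Omega)$ of dimension $k-1$, both independent of $a$, such that
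\[
\int_\Omega|\nabla w|^2\dx\leq(\lambda_k-\delta)\int_\Omega pw^2\dx\qquad\text{for all }w\in F.
\]
For $a$ close to $b$, all $w\in F$ vanish near $\Gamma_a$ and near $T_a(\operatorname{supp}\chi)$. Then $\eps_aw\in\H^-$, and
\[
q_a(\eps_aw)\leq-\delta\|w\|_a^2,\qquad q_a(v,\eps_aw)=q_a(\varphi_k,w)=0 .
\]
For $U=\tau v+\eps_aw$, with $\tau\in\R$ and $w\in F$, we obtain from \eqref{eq:v}
\[
q_a(U)\leq-\kappa r^{2m}\tau^2-\delta\|w\|_a^2,\qquad\|U\|_a^2\leq8\tau^2+2\|w\|_a^2 .
\]
The first inequality shows that these functions form a subspace of $\H^-$ of dimension $k$. The two together give $q_a(U)\leq-\frac\kappa8r^{2m}\|U\|_a^2$ for small $r$. By the min-max principle, $\lambda_k^a\leq\lambda_k-\frac\kappa8r^{2m}$.
\end{proof}

\section{Pole approaching a point where no nodal line of $\varphi_k$ ends}\label{sec:nonodal}

Let $U_1,U_2,\ldots\in\H^-$ be eigenfunctions of \eqref{eq:strip} for $\lambda_1^a,\lambda_2^a,\ldots$, orthonormal with respect to $\|\cdot\|_a$. Let $J=\{j:\lambda_j=\lambda_k\}$, and let $\Pi_a$ be the orthogonal projection onto the span of $\{U_j\}_{j\in J}$. For Theorem \ref{thm:nonodal} only the case $J=\{k\}$ is needed.

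\begin{lemma}\label{lem:tanh}
Let $\varphi$ be a normalized eigenfunction of $\lambda_k$, and let $v=\varphi\tanh\xi\in\H^-$. As $a\to b$,
\begin{itemize}
\item[(i)] $\|v\|_a^2=1+O(t^2)$;
\item[(ii)] $q_a(v)=\big(\frac\pi2|\nabla\varphi(b)|^2+o(1)\big)t^2$;
\item[(iii)] $\|\nabla(v-\Pi_av)\|^2=O(t^3)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:W} and \eqref{eq:poincare},
\[
0\leq1-\|v\|_a^2=\int_\Sigma\frac{W_a\varphi^2}{\cosh^2\xi}\dmu\leq Ct^2\|\nabla\varphi\|^2=C\lambda_kt^2 .
\]

(ii) Since $\re z_a=t\cosh\xi\cos\vartheta$, Lemma \ref{lem:taylor}(i) gives
\begin{equation}\label{eq:G}
\varphi=t\,G\cosh\xi\cos\vartheta,\qquad G=g\circ z_a,\qquad|G|\leq C,\quad|\nabla G|\leq Ct\cosh\xi .
\end{equation}
With $\rho=\tanh\xi$, we have $|\nabla(\rho\varphi)|^2=\nabla\varphi\cdot\nabla(\rho^2\varphi)+\varphi^2|\nabla\rho|^2$ and $q_a(\varphi,\rho^2\varphi)=0$. Hence
\begin{equation}\label{eq:jacobi}
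q_a(v)=\int_\Sigma\varphi^2|\nabla\rho|^2\dmu=t^2\int_\Sigma G^2\,\frac{\cos^2\vartheta}{\cosh^2\xi}\dmu .
\end{equation}
As $a\to b$, we have $G\to g(0)$ pointwise. By dominated convergence the last integral tends to $\frac\pi2g(0)^2=\frac\pi2|\nabla\varphi(b)|^2$.

(iii) Let $f=-\Delta v-\lambda_kW_av$. Using the equation for $\varphi$ and then \eqref{eq:G}, we find
\[
f=-2\rho'\partial_\xi\varphi-\rho''\varphi
=-\frac2{\cosh\xi}\,\partial_\xi\Big(\frac{\varphi}{\cosh\xi}\Big)
=-\frac{2t\cos\vartheta}{\cosh\xi}\,\partial_\xi G .
\]
The last expression gives $|f|\leq Ct^2$. The first gives $|f|\leq C\cosh^{-2}\xi$, because $\varphi$ and $\nabla\varphi$ are bounded on $\Sigma$, uniformly in $a$, by \eqref{eq:W}. Writing $f^2=|f|^{3/2}|f|^{1/2}$, we get $f^2\leq Ct^3/\cosh\xi$. Thus
\[
\|f\|^2\leq Ct^3 .
\]

Expand $v=\sum_jc_jU_j$, so that $(\lambda_j^a-\lambda_k)c_j=q_a(v,U_j)=\int_\Sigma fU_j\dmu$. The functions $U_j/\sqrt{\lambda_j^a}$ are orthonormal for the Dirichlet product. For that product, the functional $U\mapsto\int_\Sigma fU\dmu$ has norm at most $\|f\|$, by \eqref{eq:poincare}. Bessel's inequality yields
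\[
\sum_j\frac{(\lambda_j^a-\lambda_k)^2}{\lambda_j^a}\,c_j^2\leq\|f\|^2 .
\]
By Theorem \ref{thm:continuity}, applied to the indices adjacent to $J$, there is $\delta>0$ such that $|\lambda_j^a-\lambda_k|\geq\delta\lambda_j^a$ for all $j\notin J$ and all $a$ near $b$. Therefore
\[
\|\nabla(v-\Pi_av)\|^2=\sum_{j\notin J}\lambda_j^ac_j^2\leq\delta^{-2}\|f\|^2\leq Ct^3 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonodal}]
Apply Lemma \ref{lem:tanh} to $\varphi_k$, and write $v=c_kU_k+Z$ with $Z=v-\Pi_av$. By (iii), \eqref{eq:W} and \eqref{eq:poincare}, both $\|Z\|_a^2$ and $q_a(Z)$ are $O(t^3)$. Hence $c_k^2=\|v\|_a^2-\|Z\|_a^2\to1$ by (i), while (ii) gives
\[
(\lambda_k^a-\lambda_k)\,c_k^2=q_a(v)-q_a(Z)=\Big(\frac\pi2|\nabla\varphi_k(b)|^2+o(1)\Big)t^2 .
\]
In view of \eqref{eq:dist}, this is \eqref{eq:sharp}. A zero of order $1$ means $\nabla\varphi_k(b)\neq0$, and the lower bound follows.
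\end{proof}

\section{Proof of Theorem \ref{thm:blowup}}\label{sec:blowup}

Put $y=\cosh\zeta$ and $\sigma_e=\sinh(\zeta/2)/|\sinh(\zeta/2)|$. As in Lemma \ref{lem:lift}, the formula $u(\cosh\zeta)=\sigma_eU(\zeta)$ identifies magnetic functions on $\R^2_+$, with pole $e$, with odd functions on $\Sigma$. The norm of $u$ in $H^1_{A_e}(D_R^+)$ is controlled by the $H^1$ norm of $U$ on a bounded part of $\Sigma$. The profile $\psi$ corresponds to the odd harmonic function $\sinh\xi\cos\vartheta$.

\medskip\noindent\textbf{Step 1.} Convergence.
Let $E$ be the complex eigenspace of $\lambda_k$, and let $U$ be the odd lift of $\varphi_k^a$. Since $E$ has finite dimension, the estimates in Lemma \ref{lem:tanh}(i),(iii) extend uniformly to its unit sphere. So the linear map $\phi\mapsto\Pi_a(\phi\tanh\xi)$ changes $\|\cdot\|_a$ by a factor $1+o(1)$ on $E$. By a count of dimensions, it maps $E$ onto the range of $\Pi_a$, which contains $U$. Hence there are $\phi_a\in E$ with
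\[
\|\phi_a\|_a\to1,\qquad\|\nabla(U-\phi_a\tanh\xi)\|=O(t^{3/2}).
\]
As $(1-|\tanh\xi|)^2\leq\cosh^{-2}\xi$, it follows that $|\varphi_k^a|-|\phi_a|\to0$ in $L^2(\Omega,p\dx)$. Under either assumption of the theorem, every limit point of $\phi_a$ in $E$ has modulus $|\varphi_k|$. Therefore $|\nabla\phi_a(b)|\to|\nabla\varphi_k(b)|$.

Let $g_a$ be associated with $\phi_a$ by Lemma \ref{lem:taylor}(i). By \eqref{eq:G},
\[
t^{-1}U=g_a(0)\sinh\xi\cos\vartheta+o(1),\qquad|g_a(0)|\to|\nabla\varphi_k(b)|,
\]
in $H^1$ of every bounded part of $\Sigma$. Finally, $\varphi_k^a(\Phi(ty+is))=\sigma_aU$, and $(\sigma_a/\sigma_e)^2$ is the phase of
\[
\frac{\Phi(ty+is)-\Phi(t+is)}{t(y-1)},
\]
which tends to $\Phi'(0)$ in $C^1(\overline{D_R^+})$. Thus $\sigma_a/\sigma_e$ is a unimodular constant times a function of $y$ tending to $1$ in $C^1$. Choosing $\omega_a$ to cancel this constant and the phase of $g_a(0)$ gives the stated convergence.

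\medskip\noindent\textbf{Step 2.} Uniqueness.
The function $\psi$ satisfies \eqref{eq:growth}, because $\sqrt{y^2-1}=y-\frac1{2y}+O(|y|^{-3})$ at infinity. Let $u$ be any solution as in the statement, and put $H(R)=R^{-1}\|u\|^2_{L^2(\partial D_R^+)}$. By Green's formula, $RH'/H$ is twice the quotient in \eqref{eq:growth}, so $H(R)=O(R^3)$.

The odd lift $U$ of $u$ is harmonic in $\Sigma$, since the origin has zero capacity, and it vanishes on $\partial\Sigma$. Since $\mathrm d\xi\,\mathrm d\vartheta=\mathrm dy_1\mathrm dy_2/|y^2-1|$ and $|y|\leq\cosh\xi$, we have
\[
\int_{\{|\xi|<L\}}|U|^2\dmu=O(e^{3L})\qquad\text{as }L\to\infty .
\]
The coefficient of $\sin(n(\vartheta+\pi/2))$ in the Fourier series of $U$ is a combination of $e^{n\xi}$ and $e^{-n\xi}$. By the bound above it vanishes for $n\geq2$. As $U$ is odd, it is a multiple of $\sinh\xi\cos\vartheta$. \qed

\begin{remark}
The expansion in Step 2 shows that the constant $\beta$ of \cite[Proposition 1.6]{NNT} equals $\pi/2$. In \cite[Theorem 1.7]{NNT}, whose proof also uses the convergence of the eigenfunctions, the blow-up is normalized by its $L^2$ norm on a half-circle. That form follows from ours by continuity of the trace. Any other conformal chart flattening $\partial\Omega$ near $b$ gives the same profile: the transition map extends holomorphically across the boundary, and its rescalings fix $e$ and tend to the identity.
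\end{remark}

\end{document}
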